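\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\nb}{\overline{\nabla}}

\begin{document}
\title[Orbifold limits of the K\"ahler-Ricci flow]{Orbifold limits of the K\"ahler-Ricci flow by volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the normalized K\"ahler-Ricci flow $g(t)\in 2\pi c_1(M)$ on a Fano manifold of complex dimension $n$, and suppose that the curvature tensor stays bounded in $L^n$. Fang and Zhang proved that every sequence $(M,g(t_k))$, $t_k\to\infty$, subconverges to a compact orbifold with isolated singularities, whose regular part is a K\"ahler-Ricci soliton. We give a simpler proof. Integration by parts shows that the Ricci curvature is bounded in $L^{2n}$, so that volume comparison applies on each time slice. No pseudolocality theorem, limit of Ricci flows or analysis of bubbles is needed.
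\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler manifold of complex dimension $n$ with $c_1(M)>0$. We study the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t g_{i\bar j}=g_{i\bar j}-R_{i\bar j}=u_{i\bar j},\qquad g(0)\in 2\pi c_1(M),
\end{equation}
which is defined for all $t\ge0$ by \cite{Cao}. The volume $V$ of $g(t)$ is constant, and we normalize the Ricci potential $u$ by $\int_M e^{-u}dv=V$. Perelman's estimates (see \cite{ST}) provide constants $C,\kappa>0$ such that, at all times,
\begin{itemize}
\item[(1)] $|R|\le C$ and $\operatorname{diam}(M,g(t))\le C$,
\item[(2)] $|u|+|\nabla u|\le C$,
\item[(3)] $\Vol B(x,r)\ge\kappa r^{2n}$ for all $x\in M$ and $r\le1$.
\end{itemize}
Limits of the flow were first studied under a pointwise bound on the Ricci curvature \cite{ST,S}. Fang and Zhang \cite{FZ} worked with an integral bound on the curvature tensor instead. This note gives a new proof of their result.

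\begin{theorem}[Fang, Zhang]\label{main}
Suppose that a solution of \eqref{flow} satisfies
\begin{equation}\label{hyp}
\sup_{t\ge0}\int_M|Rm(g(t))|^n\,dv<\infty .
\end{equation}
Then every sequence $t_k\to\infty$ has a subsequence along which $(M,g(t_k))$ has as its Gromov-Hausdorff limit a compact orbifold $(X,h)$ with finite singular set $\Sigma$. On $X\setminus\Sigma$ the metric $h$ is smooth and K\"ahler, and some smooth function $f$ satisfies
\begin{equation}\label{sol}
Ric(h)-h=\nabla\nb f,\qquad \nabla\nabla f=\nb\,\nb f=0 .
\end{equation}
\end{theorem}

The word orbifold has the same meaning as in \cite{FZ}. Thus $X\setminus\Sigma$ is a smooth manifold, and each point of $\Sigma$ has a neighborhood homeomorphic to a \emph{single} cone $B^{2n}/\Gamma$, where $\Gamma\subset SO(2n)$ is finite and acts freely on the sphere. Moreover, the lift of $h$ to $B^{2n}\setminus\{0\}$ extends to a continuous Riemannian metric on $B^{2n}$.

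By Chern-Weil theory, $\int|Rm|^2$ is controlled by $\int R^2$ and cohomological data. Hence \eqref{hyp} is automatic when $n=2$, and one recovers the following statement, which \cite{FZ} attributes to Sesum and Tian (see also \cite{CW1}).

\begin{theorem}[Sesum, Tian]
If $n=2$, the conclusion of Theorem \ref{main} holds for every solution of \eqref{flow}.
\end{theorem}

The obstacle in Theorem \ref{main} is the lack of a Ricci bound. In \cite{FZ} it is overcome by pseudolocality and compactness of Ricci flows, which show that blow-up limits are Ricci-flat. The singular points are treated with the orbifold compactness theory of \cite{An2,TV}, an induction over bubbles, removal of singularities, and the splitting theorem for orbifolds. A further blow-up bounds the volume of balls from above. For $n\ge3$, Ruan, Zhang and Zhang \cite{RZZ} later showed that the curvature is in fact bounded, using Tian's structure theorem for asymptotically locally Euclidean Ricci-flat K\"ahler manifolds. Without \eqref{hyp}, convergence to a soliton with singularities of codimension at least four is the Hamilton-Tian conjecture. It was proved in \cite{TZ} for $n\le3$ and in \cite{CW2,Ba,TZZZZ} in general, by extensions of the Cheeger-Colding theory.

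We use none of these results. Our main observation is that \eqref{hyp} already implies a sufficient Ricci bound:
$$\sup_{t\ge0}\int_M|Ric(g(t))|^{2n}\,dv<\infty .$$
The comparison theorem of Petersen and Wei \cite{PW} then makes volume ratios almost monotone. This one inequality gives the upper volume bound, shows that the tangent spaces of $X$ are cones, and shows that their links are connected. Besides (1)--(3) and \cite{PW}, we use only textbook facts on elliptic equations and on convergence in harmonic coordinates.

Section 2 contains three estimates along the flow. In Section 3 we pass to the limit and prove Theorem \ref{main}. The sources of the individual arguments are indicated where they are used.

\section{Main Estimates}

Put $m=2n$. We write $D=\nabla+\nb$ for the Levi-Civita connection and $\Delta=\frac12\operatorname{tr}D^2$, so that $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ on functions. Positive constants $c,C$ are independent of $t$. Set
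$$S=\nabla\nb u=g-Ric,\qquad \psi=\Delta u=n-R,$$
$$d\nu=V^{-1}e^{-u}dv,\qquad a=\int_M u\,d\nu,\qquad f_t=a-u .$$
The functions $\psi$, $a$ and $f_t$ are bounded by (1) and (2). Differentiating \eqref{flow} and the normalization of $u$ gives the usual formulas
\begin{equation}\label{evol}
\partial_t\,dv=\psi\,dv,\qquad \partial_tu=\psi-f_t,\qquad (\partial_t-\Delta)\psi=\psi-|S|^2 .
\end{equation}

For $p=2$, our first estimate is the $L^4$ Ricci bound of Tian and Z. Zhang \cite{TZ}, who also integrate by parts against Perelman's bounds. It can be viewed as an integral form of B. Wang's estimate of $|Ric|$ by $\sqrt{|R||Rm|}$ in \cite{W}.

\begin{proposition}\label{ricci}
Let $p\ge2$ be an integer. If $\int_M|Rm|^p\,dv$ is bounded along the flow, then so is $\int_M(|Ric|^{2p}+|\nabla R|^{2p-2})\,dv$.
\end{proposition}

\begin{proof}
Let $T$ be either $S$ or $\nabla\psi$. It is the derivative of a bounded tensor, namely $\nb u$ or $\psi$. Integrating by parts, we get $\int|T|^{2p}\le C\int|T|^{2p-2}|DT|$. By Cauchy-Schwarz, as in \cite[\S12]{H},
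\begin{equation}\label{interp}
\int|T|^{2p}\le C\int|T|^{2p-4}|DT|^2 .
\end{equation}

We first work at a fixed time. Since $S$ is a closed $(1,1)$-form with trace $\psi$, in a unitary frame we have
$$\nabla_{\bar k}\nabla_kS_{i\bar j}=\nabla_{\bar k}\nabla_iS_{k\bar j}
=\nabla_i\nabla_{\bar k}S_{k\bar j}+Rm*S=\psi_{i\bar j}+Rm*S .$$
So $\Delta S=\nabla\nb\psi+Rm*S$. Pair this with $|S|^{2p-4}S$, and integrate both second order terms by parts. On the left, the term containing the derivative of the weight has a favorable sign. Hence
$$\int|S|^{2p-4}|DS|^2\le C\int|S|^{2p-4}|DS||\nabla\psi|+C\int|Rm||S|^{2p-2}.$$
Absorbing $|DS|$ into the left side and using \eqref{interp}, we find
$$\int|S|^{2p}\le C\int|S|^{2p-4}|\nabla\psi|^2+C\int|Rm||S|^{2p-2}.$$
By Young's inequality,
\begin{equation}\label{ell}
\int|S|^{2p}\le C\int|\nabla\psi|^p+C\int|Rm|^p .
\end{equation}

Now let $T=\nabla\psi$, $w=|T|^2$ and $y(t)=\int w^{p-1}dv$. The Ricci term in Bochner's formula cancels against the one from the evolution of the metric, so \eqref{evol} gives
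$$(\partial_t-\Delta)w=-|DT|^2+w-2\operatorname{Re}\langle\nabla|S|^2,T\rangle .$$
Multiply by $(p-1)w^{p-2}$ and integrate. We have $\int w^{p-2}\Delta w\le0$, and in the last term we move the derivative off $|S|^2$. This yields
\begin{align*}
y'&\le-\int w^{p-2}|DT|^2+C\int w^{p-2}|DT||S|^2+Cy\\
&\le-\frac12\int w^{p-2}|DT|^2+C\int w^{p-2}|S|^4+Cy\\
&\le-c\int w^p+C\int|S|^{2p}+Cy,
\end{align*}
where the last line uses \eqref{interp} and Young's inequality. Insert \eqref{ell}. Since $p/2$ and $p-1$ are smaller than $p$,
$$y'\le\int\big(-cw^p+Cw^{p/2}+Cw^{p-1}\big)+C\le-y+C .$$
Thus $y$ is bounded. As $p\le2p-2$, the right side of \eqref{ell} is bounded as well.
\end{proof}

From now on we assume \eqref{hyp}. Take $p=n$ in Proposition \ref{ricci}; if $n=1$, then $Rm$ is bounded by (1), and we take $p=2$. We obtain
\begin{equation}\label{L2n}
\int_M\big(|Ric|^{m}+|\nabla\psi|^2\big)\,dv\le C .
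\end{equation}
Write $\Theta(x,r)=r^{-m}\Vol B(x,r)$. The theorem of Petersen and Wei \cite[Theorem 1.1]{PW} says that on a complete Riemannian $m$-manifold, for $l>m/2$ and $0<r<s$,
$$\Theta(x,s)^{\frac1{2l}}\le\Theta(x,r)^{\frac1{2l}}+C(m,l)\Big(s^{2l-m}\int|Ric|^l\,dv\Big)^{\frac1{2l}} .$$
With $l=m$, we conclude that every $g(t)$ satisfies
\begin{equation}\label{mono}
\Theta(x,s)^{\frac1{2m}}\le\Theta(x,r)^{\frac1{2m}}+C\sqrt s\qquad(0<r<s).
\end{equation}
Letting $r\to0$ and recalling (3), we get
\begin{equation}\label{vol}
\kappa\le\Theta(x,s)\le C\qquad(0<s\le1).
\end{equation}

The second estimate will give the soliton equation; compare \cite[\S3.1]{TZ}. Its proof rests on Futaki's identity \cite{Fu}. The monotonicity of $a(t)$ is known from \cite{Pa,PSSW}, and the decay of $a'(t)$ from \cite{Z}.

\begin{proposition}\label{defect}
As $t\to\infty$,
$$\int_M\Big(|\nabla\nabla f_t|^2+\big(\Delta f_t+|\nabla f_t|^2+f_t\big)^2\Big)dv\longrightarrow0 .$$
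\end{proposition}

\begin{proof}
Write $f=f_t$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. By (2) it is uniformly equivalent to that of $L^2(dv)$. The elliptic operator $L\phi=-\Delta\phi+u_i\phi_{\bar i}$ on complex functions is self-adjoint in $L^2(\nu)$, with quadratic form $\|\nb\phi\|^2$. Commuting derivatives and using $R_{i\bar j}+u_{i\bar j}=g_{i\bar j}$, we get $(L\phi)_{\bar j}=-(\nabla_i-u_i)\phi_{\bar i\bar j}+\phi_{\bar j}$. Hence
\begin{equation}\label{fut}
\|L\phi\|^2=\|\nb\,\nb\phi\|^2+\|\nb\phi\|^2 .
\end{equation}
In particular the nonzero eigenvalues $\lambda_j$ of $L$ are at least $1$. Since $\int f\,d\nu=0$, we can expand $f=\sum c_je_j$ in the corresponding orthonormal eigenfunctions, and
$$E(t):=\int(|\nabla f|^2-f^2)\,d\nu=\sum(\lambda_j-1)|c_j|^2\ge0 .$$

By \eqref{evol}, $\partial_t\,d\nu=f\,d\nu$ and $a'=\int(\psi-f+uf)\,d\nu=E$. As $a$ is bounded, $E$ is integrable on $[0,\infty)$. Moreover $\partial_tf=E-\psi+f$ is bounded, and $|\partial_t|\nabla f|^2|\le C(1+|S|+|\nabla\psi|)$. So $E'$ is bounded by \eqref{L2n}, and therefore $E(t)\to0$.

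By \eqref{fut} and Cauchy-Schwarz,
$$\|f-Lf\|^2\le\sum\lambda_j(\lambda_j-1)|c_j|^2=\|\nabla\nabla f\|^2\le E^{1/2}\Big(\sum\lambda_j^3|c_j|^2\Big)^{1/2}.$$
The last factor equals $\|\nb Lf\|$. Now $Lf=\psi-|\nabla f|^2$ is bounded, so $\|\nabla\nabla f\|\le C$ by \eqref{fut}, and
$$\|\nb Lf\|\le\|\nabla\psi\|+C\|S\|+C\|\nabla\nabla f\|\le C$$
by \eqref{L2n}. Since $f-Lf=\Delta f+|\nabla f|^2+f$, this completes the proof.
\end{proof}

The third estimate concerns the \emph{harmonic radius} $r_H(x)$. This is the supremum of the radii $r$ for which $B(x,r)$ is relatively compact and carries harmonic coordinates with
$$\tfrac12 I\le(g_{ab})\le2I,\qquad r\sup|\partial g_{ab}|+r^{3/2}[\partial g_{ab}]_{C^{1/2}}\le1 .$$
On a closed manifold $r_H$ is positive and $1$-Lipschitz. In harmonic coordinates, $2\Delta=g^{ab}\partial_a\partial_b$ on functions, and
\begin{equation}\label{harm}
g^{ab}\partial_a\partial_b\,g_{cd}+Q_{cd}(g,\partial g)=-2Ric_{cd},
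\end{equation}
with $Q$ quadratic in $\partial g$. We use two standard facts, neither of which involves a curvature assumption (see \cite[\S2]{An} and \cite[Chapter 11]{Pe}).

\begin{itemize}
\item[(H1)] Let $Z_k\to Z$ be a pointed Gromov-Hausdorff convergent sequence of proper length spaces, and let $U\subset Z$ be open. Suppose that each $x\in U$ is a limit of points $x_k$ near which $Z_k$ is a smooth Riemannian $m$-manifold, with metric $g_k$, and that $\liminf r_H(x_k)>0$. Then $U$ is a manifold, and its distance is locally induced by a $C^{1,1/2}$ metric $h$ with $r_H(x)\ge\frac12\liminf r_H(x_k)$. Along a subsequence, the harmonic charts converge to harmonic charts of $h$, and the Gromov-Hausdorff approximations can be realized on compact subsets of $U$ by embeddings $F_k$ with $F_k^*g_k\to h$ in $C^1$. If the coefficients of $g_k$ are locally bounded in $C^{1,\beta}$, the convergence is in $C^{1,\beta'}$ for $\beta'<\beta$.
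\item[(H2)] If $(M_k,g_k,x_k)$ converges to Euclidean space in the pointed $C^{1,1/2}$ topology, then $r_H(x_k)\to\infty$.
\end{itemize}

\begin{lemma}\label{reg}
{\rm(a)} In {\rm(H1)}, if $\int|Rm(g_k)|^n\to0$ locally, then $h$ is smooth and flat.

{\rm(b)} Let $\tilde g=\lambda g(t)$ with $\lambda\ge1$. In a harmonic chart for $\tilde g$ as above, of a fixed radius, $f_t$ and $\tilde g_{ab}$ are bounded in $W^{2,l}_{loc}$ for every $l<\infty$, uniformly in $t$ and $\lambda$.
\end{lemma}

\begin{proof}
(a) The curvature has the form $\partial\Gamma+\Gamma*\Gamma$, so it passes to $C^1$ limits as a distribution. Thus $Rm(h)=0$ weakly, and $h$ is smooth by elliptic regularity for \eqref{harm}.

(b) Both $f_t$ and $\tilde\Delta f_t=-\lambda^{-1}\psi$ are bounded. The interior $L^l$ estimate \cite[Theorem 9.11]{GT} bounds $f_t$ in $W^{2,l}_{loc}$. Hence $Ric(\tilde g)=\lambda^{-1}\tilde g+\nabla\nb f_t$ is bounded in $L^l_{loc}$, and the same estimate applies to \eqref{harm}.
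\end{proof}

The next statement corresponds to \cite[Proposition 2.1]{FZ}. Thanks to Lemma \ref{reg}(b), Anderson's blow-up argument \cite{An} proves it without running the flow. The Ricci potential was used to control the harmonic radius of a time slice by Tian and Q. S. Zhang \cite{TQZ}.

\begin{proposition}\label{eps}
There exist $\varepsilon,c>0$ with the following property. If $t\ge0$, $r\le1$ and $\int_{B(x,r)}|Rm|^n\,dv\le\varepsilon$ for the metric $g(t)$, then $r_H(x)\ge cr$.
\end{proposition}

\begin{proof}
Otherwise there are balls $B(x_k,r_k)$ in time slices $(M,g_k)$, with $r_k\le1$, on which $\int|Rm|^n\to0$, while $r_H(x_k)/r_k\to0$. Let $y_k$ minimize $r_H(y)/(r_k-d(x_k,y))$ over $B(x_k,r_k)$. Put $\sigma_k=r_H(y_k)$ and $\delta_k=r_k-d(x_k,y_k)$. Then $\sigma_k/\delta_k\to0$, and $r_H\ge\sigma_k/2$ on $B(y_k,\delta_k/2)$.

By (H1), Lemma \ref{reg} and the Sobolev embedding, a subsequence of $(M,\sigma_k^{-2}g_k,y_k)$ converges in $C^{1,1/2}$ to a complete flat manifold $\mathbb R^m/G$. By (3) this manifold has Euclidean volume growth, so $G$ is finite. A finite group of Euclidean motions has a fixed point, so $G$ is trivial. This contradicts (H2), because the rescaled harmonic radius at $y_k$ equals $1$.
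\end{proof}

\section{Proof of Theorem 1.1}

Let $t_k\to\infty$ and $g_k=g(t_k)$. By (1), (3) and Gromov's compactness theorem, we may assume that $(M,g_k)$ converges to a compact length space $(X,d)$. We realize this convergence inside one compact metric space, and assume also that the measures $|Rm(g_k)|^ndv$ converge weakly to a finite measure $\mu$ on $X$. With $\varepsilon$ as in Proposition \ref{eps}, define the finite set
$$\Sigma=\{q\in X:\ \mu(\{q\})\ge\varepsilon\}.$$

\begin{lemma}\label{limit}
The set $X\setminus\Sigma$ is a smooth manifold, on which $d$ is locally induced by a smooth K\"ahler metric $h$ satisfying \eqref{sol}. Moreover:
\begin{itemize}
\item[(a)] $\int_{X\setminus\Sigma}|Rm(h)|^n\,dv<\infty$, and $r_H(x)\ge c\,d(q,x)$ for all $x\ne q$ near a point $q\in\Sigma$;
\item[(b)] \eqref{mono} and \eqref{vol} hold at every point of $X$, for the Riemannian measure of $h$.
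\end{itemize}
\end{lemma}

\begin{proof}
If $x\notin\Sigma$, then $\mu(\overline B(x,r))<\varepsilon$ for some $r\le1$. For $x_k\to x$ and large $k$, Proposition \ref{eps} gives $r_H(x_k)\ge cr$. So (H1) applies to $X\setminus\Sigma$ and yields $h$. Since $\mu(B(q,s)\setminus\{q\})\to0$ as $s\to0$, we can take $r=d(q,x)/2$ when $x$ is close to $q\in\Sigma$. This gives the bound for $r_H$ in (a).

By Lemma \ref{reg}(b) we may assume that, in the harmonic charts, $g_k\to h$ and $f_{t_k}\to f$ in $C^{1,1/2}$ and weakly in $W^{2,l}$ for every $l<\infty$. The integral bound in (a) follows by lower semicontinuity. The complex structure of $M$ is orthogonal and parallel for each $g_k$, so in the charts it subconverges in $C^1$ to an orthogonal parallel almost complex structure $J$. The Ricci tensor and the Hessian are linear in second derivatives, so they pass to the weak limit. From $Ric(g_k)-g_k=\nabla\nb f_{t_k}$ and Proposition \ref{defect} we obtain \eqref{sol} almost everywhere, together with
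$$\Delta f=-|\nabla f|^2-f .$$
Suppose that $h,f\in C^{i,1/2}$ for some $i\ge1$. By Schauder theory the last equation gives $f\in C^{i+1,1/2}$. Then $Ric(h)=h+D^2f\in C^{i-1,1/2}$, and \eqref{harm} gives $h\in C^{i+1,1/2}$. So $h$ and $f$ are smooth. Being parallel, $J$ is smooth and integrable, and $h$ is K\"ahler.

The volume measures converge away from $\Sigma$, and by \eqref{vol} no volume concentrates at $\Sigma$. So they converge weakly to the Riemannian measure of $h$. Consequently, for $x_k\to x\in X$ and $r'<r$,
$$\limsup\Vol B(x_k,r')\le\Vol B(x,r)\le\liminf\Vol B(x_k,r).$$
Letting $r'\uparrow r$ gives (b).
\end{proof}

If $n=1$, then $\mu(B(x,r))\le Cr^2$ by (1) and \eqref{vol}. In that case $\Sigma$ is empty and the theorem is proved. So let $n\ge2$, and fix $q\in\Sigma$. By Lemma \ref{limit}(b), the limit
$$\theta=\lim_{r\to0}\Theta(q,r)\in(0,\infty)$$
exists. The first half of the next proof is an elementary case of the principle that volume cones are metric cones \cite{CC}. The second half is an instance of the fact that volume comparison restricts cut points (cf. \cite{Wa}).

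\begin{lemma}\label{cone}
For any $s_i\to0$, a subsequence of $(X,s_i^{-1}d,q)$ converges to a cone $\mathbb R^m/\Gamma$, based at its vertex, and the convergence is $C^1$ away from the vertex. The group $\Gamma\subset SO(m)$ acts freely on $S^{m-1}$, and $\Vol(S^{m-1}/\Gamma)=m\theta$.
\end{lemma}

\begin{proof}
By \eqref{vol}, a subsequence converges to a proper length space $(Y,o)$. By Lemma \ref{limit}(a), the integral of $|Rm(h)|^n$ over $B(q,s)\setminus\{q\}$ tends to $0$ with $s$, and (H1) applies to $Y\setminus\{o\}$. So $Y\setminus\{o\}$ is a flat manifold by Lemma \ref{reg}(a), and the convergence is $C^1$ there. Volumes converge as before, and the error term in \eqref{mono} disappears under rescaling. Therefore
\begin{equation}\label{BG}
\Theta(o,\cdot)\equiv\theta,\qquad \Theta(y,\cdot)\ \text{is nonincreasing for every }y\in Y .
\end{equation}

\emph{Step 1: $Y$ is a cone.} Let $\rho=d(o,\cdot)$, and use Euclidean coordinates $x$ near a point $y\ne o$. Let $\gamma$ be a unit speed minimizing geodesic from $o$ to $y$, and let $0<\delta<\rho(y)$. The exponential map at $\gamma(\delta)$ is a local isometry wherever it is defined. Hence $\rho(x)\le\delta+|x-b|$ near $y$, with equality at $y$, for a point $b\in\mathbb R^m$ with $|y-b|=\rho(y)-\delta$. So $\frac12(\rho^2-|x|^2)$ has a smooth upper barrier at $y$ whose Hessian is at most $\delta/(\rho(y)-\delta)$. Since $y$ and $\delta$ are arbitrary, this function is concave in every convex Euclidean chart.

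In particular, $\sigma=m-\operatorname{div}D(\rho^2/2)$ is a nonnegative measure on $Y\setminus\{o\}$. We have $|D\rho|=1$ almost everywhere, and $\Vol\{\rho<r\}=\theta r^m$. So for $\eta\in C_c^\infty(0,\infty)$,
$$\int\eta(\rho)\,d\sigma=\int\big(m\eta(\rho)+\rho\,\eta'(\rho)\big)dv=m\theta\int_0^\infty(r^m\eta)'\,dr=0 .$$
Thus $\sigma=0$. A concave harmonic function is affine, so $\rho$ is smooth on $Y\setminus\{o\}$, and $D^2(\rho^2/2)$ equals the metric. The gradient flow of $\rho$ now identifies $Y\setminus\{o\}$ with $((0,\infty)\times N,\,d\rho^2+\rho^2g_N)$, where $N=\{\rho=1\}$. The manifold $N$ is closed, and has sectional curvature $1$ and volume $m\theta$.

\emph{Step 2: $N$ is connected.} Fix $y\in N$. For $z\in N$ let $\alpha(z)=\min\{\pi,d_N(y,z)\}$, so that $\alpha=\pi$ outside the component of $y$. A minimizing geodesic in $Y$ either passes through $o$ or lies in the smooth cone. Hence
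$$d\big(y,(r,z)\big)^2=1+r^2-2r\cos\alpha(z)\ge\big(r-\cos\alpha(z)\big)^2,$$
and $B(y,s)\subset\{(r,z):r<s+\cos\alpha(z)\}$. On the other hand, $\Theta(y,s)\to\theta$ as $s\to\infty$, so $\Theta(y,s)\ge\theta$ by \eqref{BG}. For large $s$ we get
$$\theta s^m\le\frac1m\int_N(s+\cos\alpha)^m=\theta s^m+s^{m-1}\int_N\cos\alpha+O(s^{m-2}).$$
Thus $\int_N\cos\alpha\ge0$. If $N$ were disconnected, we could choose $y$ in a component with at most half of the volume, and this integral would be negative.

So $N=S^{m-1}/\Gamma$ for a finite group $\Gamma\subset O(m)$ acting freely. As $m$ is even, an orthogonal map of determinant $-1$ fixes a unit vector. Hence $\Gamma\subset SO(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ is a length space and $\Sigma$ is finite, $d$ is the length metric of $h$. In view of Lemma \ref{limit}, it remains to construct an orbifold chart at $q$. We patch together almost flat annuli, in the manner of \cite{BKN,T}.

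There are only finitely many conjugacy classes of subgroups of $O(m)$ of a given order. So the cones in Lemma \ref{cone} belong to a finite list. In such a cone, write $|y|$ for the distance to the vertex and $A(r,s)=\{r\le|y|\le s\}$. Put $s_j=2^{-j}$. All norms on annuli of size $s_j$ are taken after rescaling by $s_j^{-1}$, and $j$ is always large.

By Lemma \ref{cone}, there are cones $Y_j$ from the list and smooth embeddings $\phi_j$ of $A(s_j/8,8s_j)\subset Y_j$ into $X\setminus\Sigma$ such that
\begin{equation}\label{ann}
\|\phi_j^*h-g_{Y_j}\|_{C^1}\to0,\qquad \sup_y\Big|\frac{d(q,\phi_j(y))}{|y|}-1\Big|\to0,
\end{equation}
and the image of $\phi_j$ contains $\{s_j/7\le d(q,\cdot)\le7s_j\}$.

The transition map $\tau_j=\phi_j^{-1}\circ\phi_{j+1}$ is defined on $A(s_j/6,3s_j)\subset Y_{j+1}$. It is an isometry between two metrics that are $C^1$-close to flat ones, so the transformation law for Christoffel symbols bounds it in $C^2$. By \eqref{ann}, any subsequential $C^1$ limit of the rescaled $\tau_j$ is a local isometry preserving $|y|$. Such a map sends rays to rays and induces a Riemannian covering of the links. The links have equal volume, so the limit is the restriction of an isometry of cones.

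Hence there are isometries $I_j:Y_{j+1}\to Y_j$, preserving the vertex, whose $C^1$ distance from $\tau_j$ on $A(s_j/5,2s_j)$ tends to $0$. Use them successively to identify all the $Y_j$ with one cone $Y=\mathbb R^m/\Gamma$. This does not affect \eqref{ann}. In local Euclidean coordinates we now have
$$\tau_j(y)=y+\xi_j(y),\qquad\|\xi_j\|_{C^1}\to0,$$
for vector fields $\xi_j$ on $A(s_j/5,2s_j)$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0.6]$ and to $0$ on $[0.9,\infty)$, and define
$$\Phi(y)=\phi_j\big(y+\chi(|y|/s_j)\,\xi_j(y)\big)\qquad\text{for }y\in A(s_{j+1},s_j).$$
This equals $\phi_j$ near $|y|=s_j$ and $\phi_{j+1}$ near $|y|=s_{j+1}$. So $\Phi$ is smooth on a punctured ball about the vertex. By \eqref{ann},
\begin{equation}\label{chart}
|\Phi^*h-g_Y|(y)\to0,\qquad \frac{d(q,\Phi(y))}{|y|}\to1\qquad\text{as }|y|\to0 .
\end{equation}
On $A(s_j/4,s_j)$ the map $\phi_j^{-1}\circ\Phi$ is $C^1$-close to the identity, because $\tau_j$ is. So $\Phi$ embeds this annulus, and the image contains $\{s_j/3\le d(q,\cdot)\le2s_j/3\}$. These sets cover a punctured neighborhood of $q$. By \eqref{chart}, two points near the vertex with the same image lie in a common annulus $A(s_j/4,s_j)$, and so they coincide.

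Thus $\Phi$ maps a small punctured ball in $\mathbb R^m/\Gamma$ diffeomorphically onto a punctured neighborhood of $q$. By \eqref{chart}, it extends to a homeomorphism sending the vertex to $q$, and the lift of $\Phi^*h$ extends continuously over $0\in\mathbb R^m$, with the Euclidean metric as its value there. This is the required chart.
\end{proof}

\end{document}
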